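# A short proof of the 1-covering theorem for neutral equations with a non-autonomous D-operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obaya and Villarragut studied neutral functional differential equations with infinite delay and a stable non-autonomous $D$-operator. They proved that if such an equation is monotone and stable for a transformed exponential order, then its omega-limit sets are copies of the base. We give a short, self-contained proof under slightly weaker hypotheses. It compares two solutions in a minimal set directly, along a jointly recurrent segment of solutions. It needs neither the structure theory of uniformly stable sets nor greatest lower bounds of their fibres. The accompanying inversion theorem for the $D$-operator is also proved from scratch.

## 1. The theorems

### 1.1. The operator

The setting is that of [OV]. Let $\Omega$ be a compact metric space with a minimal flow $(t,\omega)\mapsto\omega\cdot t$. We write $|\cdot|$ for the maximum norm on $\mathbb R^m$ and for the induced matrix norm. Vectors are ordered componentwise, and $\mathbf 1=(1,\dots,1)$. Subscripts $i,j$ denote components. Otherwise, $x_t(s)=x(t+s)$ for $s\le0$.

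Let $BU$ be the space of bounded, uniformly continuous maps $(-\infty,0]\to\mathbb R^m$, with supremum norm $\|\cdot\|$ and closed balls $B_r$ centred at $0$. Let $\mathsf d$ be the usual translation-invariant metric of uniform convergence on compact sets. The operator $D:\Omega\times BU\to\mathbb R^m$ satisfies:

- **(D1)** $\omega\mapsto D(\omega,\cdot)$ is a continuous map $\Omega\to\mathcal L(BU,\mathbb R^m)$.
- **(D2)** $D$ is $\mathsf d$-continuous on each $\Omega\times B_r$.

The Riesz theorem represents $D(\omega,\cdot)$, on functions vanishing at $-\infty$, by a matrix of finite measures. By (D2) and dominated convergence, the representation holds on all of $BU$. Separating the atom at $0$ gives
$$D(\omega,x)=B(\omega)x(0)-\int_{(-\infty,0)}[d\nu(\omega)]\,x .$$
By (D1), $B$ is continuous and $\nu$ is continuous in total variation. We assume:

- **(D3)** Every $B(\omega)$ is invertible.

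The operator $D$ is *stable* if there is a continuous function $\kappa\ge0$, with $\kappa(t)\to0$ as $t\to\infty$, that has the following property. If $x$ is continuous, $x_0\in BU$, and $D(\omega\cdot t,x_t)=0$ for $t\ge0$, then $|x(t)|\le\kappa(t)\|x_0\|$ for $t\geq 0$.

Define
$$(T_\omega x)(s)=D(\omega\cdot s,x_s)\quad(s\le0),\qquad \widehat D(\omega,x)=(\omega,T_\omega x).$$

**Theorem A** ([OV, Theorems 3.6 and 3.9]). *Assume (D1)–(D3).*

1. *If $D$ is stable, then each $T_\omega$ is a linear isomorphism of $BU$, and $\sup_\omega\|T_\omega^{\pm1}\|<\infty$. The maps $\widehat D^{\pm1}$ are uniformly continuous for $\mathsf d$ on each $\Omega\times B_r$. If the base flow is almost periodic (equicontinuous), the same holds for the norm.*
2. *Conversely, suppose that $x^n(0)\to0$ whenever $\omega_n$ converges and $T_{\omega_n}x^n$ is bounded and $\mathsf d$-converges to $0$. Then $D$ is stable.*

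### 1.2. The equation

Let $D$ be stable, let $F:\Omega\times BU\to\mathbb R^m$, and put $G=F\circ\widehat D^{-1}$. Consider the neutral equation and its transform:
$$\frac{d}{dt}D(\omega\cdot t,u_t)=F(\omega\cdot t,u_t),\tag{1}$$
$$y'(t)=G(\omega\cdot t,y_t).\tag{2}$$
A *solution over $\omega$* has its initial datum in $BU$ and satisfies the equation for $t\ge0$, as long as it exists. It is *entire* if it satisfies the equation on all of $\mathbb R$.

Fix a matrix $A=(a_{ij})$ with nonnegative off-diagonal entries, and fix $\rho\in(0,\infty]$. Put $I=[-\rho,0]\cap\mathbb R$. If $\rho=\infty$, the eigenvalues of $A$ are assumed to have negative real parts. The *exponential order* on $BU$ is defined by $\varphi\le_A\psi$ if $w=\psi-\varphi$ satisfies
$$w\ge0,\qquad w(t)\ge e^{A(t-s)}w(s)\quad\text{for } s\le t\text{ in }I .$$

A solution $y$ of (2) over $\omega$, defined for all $t\geq0$, is *order-stable* if for all $r,\varepsilon>0$ there is $\delta>0$ with the following property. Let $s\ge0$, and let $\varphi\in B_r$ be $\le_A$-comparable with $y_s$, with $\mathsf d(\varphi,y_s)\le\delta$. Then the solution $q$ over $\omega\cdot s$ with $q_0=\varphi$ satisfies $\mathsf d(q_t,y_{s+t})\le\varepsilon$ for all $t\ge0$.

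This is "uniform stability for the order in bounded sets" in [OV]. After decreasing $\delta$, we may write its conclusion as $|q(t)-y(s+t)|\le\varepsilon$.

The hypotheses on $F$ are as follows.

- **(F1)–(F3)** On each $\Omega\times B_r$, the map $F$ is norm-Lipschitz in its second variable, bounded, and $\mathsf d$-continuous.
- **(F4)** If $T_\omega\varphi\le_AT_\omega\psi$, then $F(\omega,\psi)-F(\omega,\varphi)\ge A\,D(\omega,\psi-\varphi)$.
- **(F5)** There is $r_0>0$ such that every solution of (2) with a Lipschitz datum in $B_{\hat r_0}$ has a $\mathsf d$-relatively compact trajectory and is order-stable. Here
$$\hat r_0=|A^{-1}|R,\qquad R=\sup_{\Omega\times B_{r_0}}|G|+|A|r_0 .$$
- **(F6)** Suppose that $(\omega,\varphi)$ and $(\omega,\psi)$ admit backward extensions as solutions of (1), and that $T_\omega\varphi\le_AT_\omega\psi$. Suppose also that each component of $T_\omega(\psi-\varphi)$ is either identically zero or everywhere positive. Then the inequality in (F4) is strict for each of the positive components.

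Hypothesis (F5) presupposes that $A$ is invertible. It implies that $\hat r_0\ge r_0$ and that the solutions it mentions are bounded.

**Theorem B (main theorem).** *Assume (D1)–(D3), stability of $D$, and (F1)–(F6). Let $u$ be a bounded solution of (1) over $\omega_0$, defined for all $t\ge0$. If $\rho=\infty$, assume that $T_{\omega_0}u_0$ is Lipschitz. Let $K$ be the omega-limit set of $(\omega_0\cdot t,u_t)$ for $\mathsf d$, and suppose that $K$ meets $\widehat D^{-1}(\Omega\times B_{r_0})$.*

*Then there is a $\mathsf d$-continuous map $c:\Omega\to BU$ such that*
$$K=\{(\omega,c(\omega)):\omega\in\Omega\},\qquad \lim_{t\to\infty}\mathsf d\big(u_t,c(\omega_0\cdot t)\big)=0 .$$
*Moreover, $c$ is an equilibrium: the solution of (1) over $\omega$ with datum $c(\omega)$ has history $c(\omega\cdot t)$ at each time $t\geq0$.*

This contains [OV, Theorem 4.4], for both choices of the order. That theorem assumes that the transformed trajectory is relatively compact, which makes $u$ bounded. It also assumes that this trajectory is order-stable and starts in $B_{r_0}$, and that all of $K$ lies in $\widehat D^{-1}(\Omega\times B_{r_0})$.

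### 1.3. Earlier proofs and what is new

The 1-covering theorem for monotone, uniformly stable skew-product semiflows is due to Jiang and Zhao [JZ]. It was extended to infinite delay by Novo, Obaya and Sanz [NOS], and to neutral equations by Muñoz-Villarragut, Novo and Obaya [MNO]. Novo, Obaya and Villarragut [NOV1, Theorem 5.6] proved it for the exponential order of Smith and Thieme [ST].

The proof in [OV] passes from (1) to (2) and then quotes that last theorem. The later paper [NOV2] also starts from it. That paper admits initial data of uniformly locally bounded variation, for diagonal $A$ and under a stronger stability assumption; this extension is not treated here.

The proofs of such results known to me follow the scheme of [JZ]. A compact account, in a strongly order-preserving setting, is in [CF, §3]. The scheme has three stages.

1. Develop the structure theory of uniformly stable omega-limit sets: flow extension, fibre distality and minimality [SS, SY, NOS].
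2. Construct the greatest lower bound of a fibre of $K$, and prove that its omega-limit set is a copy of the base lying below $K$.
3. Identify this copy with $K$ by continuation along an ordered segment.

**The new proof removes stages 1 and 2.** We keep the idea of an ordered segment from [JZ], but our segment starts at an explicit constant. We then pass to a minimal set for the *whole segment at once*, so that all the solutions involved are jointly recurrent. An open–closed argument now shows that any two solutions in the same fibre of a minimal set come arbitrarily close (Lemma 2). Its key input is that their values of $y'-Ay$ have the same componentwise supremum. One explicit barrier (Lemma 3) then gives both the 1-covering property and convergence. That uniform stability forbids distinct solutions to approach each other in backward time is a classical observation [SS].

For Theorem A, the single estimate (5) replaces the auxiliary results in [OV] whose proofs are omitted or referred to [H] and [MNO]. The splitting behind (5) is in the spirit of [H]. The truncation argument for surjectivity and the argument for the converse follow [OV].

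No theorem from these papers is used below. We use the theorems of Riesz, Dini and Arzelà–Ascoli, the contraction principle, and three basic facts about flows:

- A nonempty compact invariant set contains a minimal set.
- Every forward or backward half-orbit in a minimal set is dense in it.
- A continuous equivariant image of a minimal set is minimal.

## 2. Proof of Theorem A

Put $C_D=\sup_\omega\|D(\omega,\cdot)\|$ and $\beta(\tau)=\sup_\omega\|D(\omega\cdot\tau,\cdot)-D(\omega,\cdot)\|$. By (D1), $C_D<\infty$ and $\beta(\tau)\to0$ as $\tau\to0$. For $\tau\le0$,
$$(T_\omega x)_\tau=T_{\omega\cdot\tau}(x_\tau),\qquad \|(T_\omega x)_\tau-T_\omega(x_\tau)\|\le\beta(\tau)\|x\|.\tag{3}$$
Hence $T_\omega$ maps $BU$ into $BU$, with norm at most $C_D$.

**Solving forward.** Let $b=\sup_\omega|B(\omega)^{-1}|$ and $|\nu|=\sum_{i,j}|\nu_{ij}|$. By Dini's theorem there is $\gamma>0$ such that
$$b\int_{(-\infty,0)} e^{\gamma s}\,d|\nu(\omega)|(s)\le\tfrac12\qquad\text{for all }\omega.$$
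Let $g:\mathbb R\to\mathbb R^m$ be bounded, continuous, and zero on $(-\infty,-a]$. The equation $D(\omega\cdot t,z_t)=g(t)$ reads
$$z(t)=B(\omega\cdot t)^{-1}\Big(g(t)+\int[d\nu(\omega\cdot t)]\,z_t\Big).$$
The right side is a $\frac12$-contraction on the space of continuous functions that vanish on $(-\infty,-a]$ and have finite norm $\sup_te^{-\gamma t}|z(t)|$. So there is a solution $z$. The same estimate, with the supremum restricted to $t\le0$, gives
$$\|z_0\|\le2be^{\gamma a}\|g_0\|.\tag{4}$$

**The estimate.** Assume that $D$ is stable. Let $\chi_n$ be $0$ on $(-\infty,-n-1]$, $1$ on $[-n,\infty)$, and affine in between. Extend a given $x\in BU$ by the constant $x(0)$, and let $z$ be the solution just constructed for $g(t)=\chi_n(t)D(\omega\cdot t,x_t)$.

Then $x-z$ solves the homogeneous equation for $t\ge-n$, so
$$|x(0)-z(0)|\le\kappa(n)(\|x\|+\|z_0\|).$$
Use (4), and apply the result to $(\omega\cdot s,x_s)$ in place of $(\omega,x)$. With $k_n=2be^{\gamma(n+1)}(1+\kappa(n))$, we obtain
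$$|x(s)|\le\kappa(n)\|x\|+k_n\max_{[s-n-1,\,s]}|T_\omega x|\qquad(s\le0,\ n\ge1).\tag{5}$$
Choosing $n$ with $\kappa(n)\le\frac12$ gives a constant $k$, independent of $\omega$, such that
$$\|x\|\le k\|T_\omega x\|.\tag{6}$$

**Surjectivity.** Given $h\in BU$, solving forward gives $x^n\in BU$ with $T_\omega x^n=\chi_nh$. By (6) and (3), $\|x^n\|\le k\|h\|$ and
$$\|x^n_\tau-x^n\|\le k\|(\chi_nh)_\tau-\chi_nh\|+k^2\beta(\tau)\|h\| .$$
The right side tends to $0$ as $\tau\to0^-$, uniformly in $n$. Thus a subsequence $\mathsf d$-converges to some $x\in BU$, and (D2) gives $T_\omega x=h$.

**Uniform continuity.** Suppose that $\operatorname{dist}(\omega_n,\tilde\omega_n)\to0$ and that $x^n$ is bounded. By (D1), $(T_{\omega_n}-T_{\tilde\omega_n})x^n\to0$ for $\mathsf d$, and also in norm if the flow is almost periodic. By linearity and (6), it therefore suffices to show, for bounded $w^n$, that
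$$w^n\to0\iff T_{\omega_n}w^n\to0 .$$
For the norm, this follows from (6) and $\|T_\omega\|\le C_D$. For $\mathsf d$, the forward implication follows from (D2) and compactness of $\Omega$, and the reverse implication follows from (5). This proves part 1.

**The converse** (not needed for Theorem B). Let $\kappa_0(t)$ be the supremum of $|x(t)|$ over all $\omega$ and all homogeneous solutions with $\|x_0\|\le1$. Split the integral against $\nu$ at $s=-t$. The weighted estimate then gives $\kappa_0(t)\le2bVe^{\gamma t}$, where $V$ bounds the total mass of $|\nu(\omega)|$.

Now take such solutions $x^n$ over $\omega_n$, and times $t_n\to\infty$. The function $T_{\omega_n\cdot t_n}(x^n_{t_n})$ is bounded by $C_D$ and vanishes on $[-t_n,0]$. The hypothesis and compactness of $\Omega$ give $x^n(t_n)\to0$. Thus $\kappa_0$ is locally bounded and tends to $0$, so it has a continuous majorant tending to $0$. ∎

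## 3. Elementary facts about the transformed equation

From now on the hypotheses of Theorem B hold. By Theorem A and (3), the relation $y_t=T_{\omega\cdot t}u_t$ is a bijection between solutions of (1) and solutions of (2). It preserves boundedness and the property of being entire. Also, $G$ inherits (F1)–(F3). Below, "solution" refers to (2). Put
$$Ny=y'-Ay,\qquad N_iy=(Ny)_i,\qquad H(\omega,\varphi)=G(\omega,\varphi)-A\varphi(0).$$
Then (2) reads $Ny(t)=H(\omega\cdot t,y_t)$. Hypothesis (F4) says that $H(\omega,\cdot)$ is nondecreasing for $\le_A$, and (F6) is the corresponding strict inequality.

**(a) Positivity.** We have $e^{At}\ge0$ for $t\ge0$. If $w$ is Lipschitz on $[s,t]$, then
$$w(t)=e^{A(t-s)}w(s)+\int_s^te^{A(t-\sigma)}Nw(\sigma)\,d\sigma.\tag{7}$$
Hence a nonnegative $w\in BU$ satisfies $w\ge_A0$ if it is Lipschitz on $I$ with $Nw\ge0$ a.e. there. Likewise, $w_0\ge_A0$ and $Nw\ge0$ on $[0,t]$ imply $w_t\ge_A0$.

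**(b) Comparison** (cf. [ST]). *If $x,y$ are solutions over $\omega$ with $x_0\le_Ay_0$, then $x_t\le_Ay_t$ and $Nx(t)\le Ny(t)$ for $t>0$, as long as both exist.*

On a short interval, the unique solution with datum $x_0$ is the limit of Picard iterates. These have datum $x_0$ and are given by $Nx^0=0$ and $Nx^{n+1}(t)=H(\omega\cdot t,x^n_t)$. Define $y^n$ in the same way. By (a) and induction, $x^n_t\le_Ay^n_t$. Since the order is closed, this passes to the limit and then continues to the whole common interval of existence. Monotonicity of $H$ gives $Nx\le Ny$.

**(c) The matrix $A$.** *We have $e^{At}\to0$ as $t\to\infty$, and the vector $v=-A^{-1}\mathbf 1$ satisfies $|A|v\ge\mathbf 1$.*

First, $e^{At}$ is bounded for $t\ge0$. If $\rho=\infty$, this holds by assumption. If $\rho<\infty$, consider the solutions with data $0$ and $s\mapsto\delta e^{A\max\{s+\rho,0\}}\mathbf 1$, which are ordered by (a). For small $\delta>0$ their difference is bounded, by (F5). By (b) and (7), it is at least $\delta e^{A(t+\rho)}\mathbf 1$, which proves the claim.

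It follows that $\int_0^te^{As}ds=A^{-1}(e^{At}-\mathrm{Id})$ is bounded. Its integrand is nonnegative, so it converges. Thus $e^{At}$ has a limit, necessarily $0$, and $v=\int_0^\infty e^{As}\mathbf 1\,ds\ge0$. Finally, $1=-(Av)_i\le-a_{ii}v_i\le|A|v_i$.

**(d) Limits.** Give $\Omega\times C(\mathbb R,\mathbb R^m)$ the topology of locally uniform convergence and the shift flow
$$\theta_t(\omega,y)=(\omega\cdot t,\,y(t+\cdot)).$$
Tuples of functions are shifted simultaneously. Orbits and limit sets will refer to these flows.

Let $y^n$ solve (2) over $\omega_n$ on $[a,\infty)$. Suppose that the $y^n$ have a common bound and a common modulus of continuity on $\mathbb R$. Then a subsequence of $(\omega_n,y^n)$ converges to some $(\omega,y)$. Along it, (F3) gives $H(\omega_n\cdot t_n,y^n_{t_n})\to H(\omega\cdot t,y_t)$ whenever $t_n\to t$. Hence $y$ solves (2) over $\omega$ on $[a,\infty)$, and $Ny^n\to Ny$ locally uniformly there.

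Since $G$ is bounded on bounded sets, it follows that
$$\mathcal E_r=\{(\omega,y):\ y\text{ is an entire solution over }\omega,\ \sup|y|\le r\}$$
is compact and invariant, and that $Ny(0)$ is a continuous function on it. The omega-limit set of any bounded solution is a nonempty compact invariant subset of some $\mathcal E_r$.

## 4. Proof of Theorem B

**Lemma 1 (equality or a gap).** *Let $x,y$ be bounded entire solutions over $\omega$ with $Nx\le Ny$. Suppose that the orbit closure $P$ of $(\omega,x,y)$ is minimal. Then for each $i$,*
$$N_ix\equiv N_iy\qquad\text{or}\qquad\inf_{\mathbb R}(N_iy-N_ix)>0 .$$

*Proof.* At each point $(\tilde\omega,\tilde x,\tilde y)$ of $P$, the difference $w=\tilde y-\tilde x$ satisfies $Nw\ge0$. Letting $s\to-\infty$ in (7) gives $w\ge0$. Hence $w_0\ge_A0$ and $w_i'\ge a_{ii}w_i$.

If $w_i(0)=0$ at some point of $P$, the last inequality forces $w_i=0$ on $(-\infty,0]$. The backward half-orbit of that point is dense, so $w_i\equiv0$ at every point of $P$. Thus, for each $i$, either $w_i\equiv0$ throughout $P$, or $w_i$ is everywhere positive throughout $P$.

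In the first case, $0\le N_iw=-\sum_{j\ne i}a_{ij}w_j\le0$. In the second, (F6) says that the continuous function $N_iw(0)$ is positive on the compact set $P$. ∎

In the next two lemmas, $M$ is a minimal subset of $\mathcal E_{r_0}$.

**Lemma 2 (sliding).** *If $(\omega,x),(\omega,y)\in M$, then the omega-limit set of $(\omega,x,y)$ contains a point $(\bar\omega,\bar x,\bar y)$ with $\bar x=\bar y$.*

*Proof.* **The segment.** By (c), the constant function $\ell=-Rv$ satisfies
$$|\ell|\le\hat r_0,\qquad \ell\le-r_0\mathbf 1,\qquad N\ell=-R\mathbf 1 .$$
Since $|x|,|y|\le r_0$ and $|Nx|,|Ny|\le R$, fact (a) gives $\ell\le_Ax_0$ and $\ell\le_Ay_0$.

For $\lambda\in[0,1]$, let $z^\lambda$ be the solution over $\omega$ with datum $(1-\lambda)\ell+\lambda x_0$. These data are Lipschitz, lie in $B_{\hat r_0}$, and increase with $\lambda$ for $\le_A$. By (F5), each $z^\lambda$ is bounded, and $\lambda\mapsto z^\lambda$ is continuous for the supremum norm on $\mathbb R$. The family is therefore uniformly bounded, and hence uniformly Lipschitz in $t$. So $Z(t,\lambda)=z^\lambda(t)$ is bounded and uniformly continuous on $\mathbb R\times[0,1]$.

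We have $z^1=x$. By (b), $Nz^\lambda\le Nx$ and $Nz^0\le Ny$ on $(0,\infty)$.

**Making the segment recurrent.** By Arzelà–Ascoli, the orbit of $(\omega,Z,y)$ under shifts in $t$ is relatively compact for locally uniform convergence. Choose a point $(\bar\omega,\bar Z,\bar y)$ in a minimal subset of its omega-limit set. Put $\bar z^\lambda=\bar Z(\cdot,\lambda)$ and $\bar x=\bar z^1$. By (d), these are bounded entire solutions over $\bar\omega$, and
$$N\bar z^\lambda\le N\bar x,\qquad N\bar z^0\le N\bar y\qquad\text{on }\mathbb R.\tag{8}$$

The triples $(\bar\omega,\bar z^\lambda,\bar x)$ and $(\bar\omega,\bar z^\lambda,\bar y)$ have minimal orbit closures, since these closures are equivariant images of the chosen minimal set. The map $\lambda\mapsto N\bar z^\lambda$ is continuous for the supremum norm, since $\bar Z$ is bounded and uniformly continuous and $H$ is Lipschitz on bounded sets. Finally, $(\bar\omega,\bar x)$ and $(\bar\omega,\bar y)$ both have dense orbits in $M$, so
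$$\sup_{\mathbb R}N_i\bar x=\sup_{\mathbb R}N_i\bar y\qquad\text{for each }i.\tag{9}$$

**Sliding.** The set $\Lambda=\{\lambda\in[0,1]:N\bar z^\lambda\le N\bar y\}$ is closed and contains $0$. We claim that for $\lambda\in\Lambda$ and each $i$,
$$\inf_{\mathbb R}(N_i\bar y-N_i\bar z^\lambda)>0\qquad\text{or}\qquad N_i\bar x\equiv N_i\bar y.\tag{10}$$
Indeed, if the first alternative fails, Lemma 1 gives $N_i\bar z^\lambda\equiv N_i\bar y$. By (9), $N_i\bar x-N_i\bar z^\lambda$ then has no positive lower bound. Lemma 1, now applied to $\bar z^\lambda$ and $\bar x$, gives the second alternative.

In either case of (10), we have $N_i\bar z^\mu\le N_i\bar y$ for all $\mu$ near $\lambda$. This follows from continuity in the first case and from (8) in the second. Thus $\Lambda$ is also open, so $\Lambda=[0,1]$.

At $\lambda=1$, (9) excludes the first alternative in (10). Hence $N\bar x=N\bar y$. Letting $s\to-\infty$ in (7) gives $\bar x=\bar y$. ∎

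**Lemma 3 (trapping).** *Let $(\omega,y)\in M$, and let $x$ be a bounded solution over $\omega$. Assume one of the following:*

- *$t_n\to-\infty$ and $x$ is entire;*
- *$t_n\to+\infty$ and, if $\rho=\infty$, $x_0$ is Lipschitz.*

*If $\theta_{t_n}(\omega,x)$ and $\theta_{t_n}(\omega,y)$ converge to the same limit, then*
$$\sup_{t\ge t_n}|x(t)-y(t)|\to0.$$

*Proof.* Put $w^n=x_{t_n}-y_{t_n}$. There is $C>0$ such that, for large $n$, we have $\|w^n\|\le C$, and $w^n$ is Lipschitz on $I$ with $|Nw^n|\le C$ a.e. there. By (d), both $w^n$ and $Nw^n$ tend to $0$ uniformly on compact sets.

**A barrier.** The vector $\xi=\max\{2,|A|\}\,v$ satisfies $\xi\ge\mathbf 1$ and $-A\xi\ge2\cdot\mathbf 1$. For $\eta>0$, put
$$f(s)=\min\{C,\eta e^{-s/|\xi|}\},\qquad p(s)=f(s)\xi\qquad(s\le0).$$
Then $p$ is Lipschitz, $\|p\|\le C|\xi|$, and $\mathsf d(p,0)\to0$ as $\eta\to0$. Since $f'\ge-f/|\xi|$ a.e.,
$$p\ge f\mathbf 1,\qquad Np=f'\xi-fA\xi\ge f\mathbf 1\quad\text{a.e.}$$
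In particular, $p\ge_A0$. The function $f$ has a positive minimum and equals $C$ outside a compact set. So, for each fixed $\eta$, fact (a) gives
$$y_{t_n}-p\ \le_A\ x_{t_n}\ \le_A\ y_{t_n}+p\qquad\text{for all large }n.\tag{11}$$

**Stability.** Let $\varepsilon>0$. By (F5), $y$ is order-stable. We can therefore fix $\eta$ so that every point $(\tilde\omega,\tilde y)$ of the forward half-orbit of $(\omega,y)$ has the following property:

> The two solutions over $\tilde\omega$ with data $\tilde y_0\pm p$ stay within $\varepsilon$ of $\tilde y$ on $[0,\infty)$.

All these solutions have a common bound and a common Lipschitz constant on $\mathbb R$. By (d), the property passes to the closure of the half-orbit, which is $M$. In particular, it holds at each $\theta_{t_n}(\omega,y)$.

By (11) and (b), $x(t_n+\cdot)$ lies between the two corresponding solutions for large $n$. Hence $|x-y|\le\varepsilon$ on $[t_n,\infty)$. ∎

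**Proof of Theorem B.** Let $x(t)=D(\omega_0\cdot t,u_t)$, and let $L$ be the omega-limit set of $(\omega_0,x)$ for the shift flow. By Theorem A and (d),
$$K=\{(\omega,T_\omega^{-1}y_0):(\omega,y)\in L\}.\tag{12}$$
By hypothesis, some $(\omega,y)\in L$ has $\|y_0\|\le r_0$. Its alpha-limit set lies in $L\cap\mathcal E_{r_0}$ and contains a minimal set $M$.

*$M$ is a graph.* Let $(\omega,y^1),(\omega,y^2)\in M$. Apply Lemma 2 to any point of the alpha-limit set of $(\omega,y^1,y^2)$. That set is closed and invariant, so it contains a point of the form $(\bar\omega,\bar y,\bar y)$. Lemma 3 with $t_n\to-\infty$ now gives $y^1=y^2$.

Since $\Omega$ is minimal, $M$ projects onto $\Omega$. Hence $M$ is the graph of a map $\omega\mapsto y^\omega$. This map is continuous because $M$ is compact. It satisfies $y^{\omega\cdot t}=y^\omega(t+\cdot)$ because $M$ is invariant.

*The solution converges to $M$.* Since $M\subset L$, there are $t_n\to+\infty$ with $\theta_{t_n}(\omega_0,x)\to(\omega,y^\omega)$ for some $\omega$. By continuity,
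$$\theta_{t_n}(\omega_0,y^{\omega_0})=(\omega_0\cdot t_n,\,y^{\omega_0\cdot t_n})$$
has the same limit. Lemma 3 gives $x(t)-y^{\omega_0}(t)\to0$ as $t\to\infty$. In particular, $L=M$.

Set $c(\omega)=T_\omega^{-1}(y^\omega_0)$. This is an equilibrium of (1), and by (12) its graph is $K$. The uniform continuity of $\widehat D^{-1}$ on bounded sets shows that $c$ is $\mathsf d$-continuous and that $\mathsf d(u_t,c(\omega_0\cdot t))\to0$. ∎
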